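\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption-Notation}[Theorem]{Assumption-Notation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[The bicanonical map when $q(X)=\dim X$]{On the bicanonical map of varieties with $q(X)=\dim X$: a short proof of Zhang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety of general type whose Albanese map is generically finite onto a simple abelian variety. L. Zhang showed that if the bicanonical map of $X$ is not birational, then $\chi(\omega_X)=1$ and the bicanonical map is injective on a general Albanese fiber. We give a short proof. If $\chi(\omega_X)\geq 2$, a depth estimate forces the pull-back of the volume form of $\Alb(X)$ to deform along $\Pic^0(X)$, and the trace map shows that it cannot.
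\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of general type with generically finite Albanese map. The system $|3K_X|$ always defines a birational map (\cite{CH}, \cite{JLT}), but $|2K_X|$ need not. When it does not, the following is known.
\begin{itemize}
\item[I] A surface without a pencil of genus $2$ curves is birational to a theta divisor in a principally polarized abelian threefold, or to a double cover of a principally polarized abelian surface with branch divisor in $|2\Theta|$ (\cite{CCM}, \cite{CM}).
\item[II] In any dimension, suppose that $X$ is primitive, that is, $\omega_X\otimes\alpha$ has higher cohomology for only finitely many $\alpha\in\Pic^0(X)$. If $q(X)>\dim X$, then $X$ is birational to a theta divisor (\cite{BLNP}).
\end{itemize}

For primitive varieties with $q(X)=\dim X$, Barja, Lahoz, Naranjo and Pareschi conjectured that $\chi(\omega_X)=1$ (\cite{BLNP}, Introduction). Zhang proved this when $\Alb(X)$ is simple, together with a separation statement (\cite{Zh} Thm. 1.1). The purpose of this note is to give a simpler proof of that theorem.

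\begin{Theorem}[Theorems \ref{euler}, \ref{separate}]\label{main}
Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension, such that $q(X)=\dim X$ and $\Alb(X)$ is simple. If the bicanonical map of $X$ is not birational, then $\chi(\omega_X)=1$, and any two distinct points in a general fiber of the Albanese map are separated by $|2K_X|$.
\end{Theorem}

If $\chi(\omega_X)\geq 2$, one finds a pencil $|M|$ on a blow-up of $X$ and studies $\omega_X(M)$. This idea is Zhang's. The proof in \cite{Zh} computes the Fourier-Mukai transform of $\omega_X$, maps $X$ to a projective bundle by means of universal divisors, and shows that $M$ is birational to a theta divisor. It then excludes this by a structure theorem for fibrations in theta divisors.

We need none of these four steps. Let $\rho$ be the pull-back of the volume form of $\Alb(X)$. The Auslander-Buchsbaum formula shows that every section of $\omega_X(M)$ deforms along $\Pic^0(X)$, and it follows that $\rho$ deforms too. But $\rho$ has non-zero trace, while a section of $\omega_X\otimes\alpha$ with $\alpha$ non-trivial has trace zero. Beyond standard facts, we quote only the theorems of Green-Lazarsfeld and Pareschi-Popa stated in Section \ref{tools}. No result of \cite{Zh} or \cite{BLNP} is assumed; the ideas taken from these and other papers are listed in Section \ref{remarks}.

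Section \ref{tools} contains the quoted theorems and a lemma on extending sections. Section \ref{maps} treats the trace of a generically finite map onto a simple abelian variety. Theorem \ref{main} is proved in Section \ref{bican}.

\medskip
\textbf{Conventions:}

We work over $\mathbb{C}$, and ``general'' means ``in a suitable dense Zariski open set''.

The projections of a product are $p_1,p_2$, and $H\boxtimes N=p_1^*H\otimes p_2^*N$. A subscript denotes the restriction of a sheaf, section or subscheme on a product to a fiber.

The dual of an abelian variety $A$ is $\hat A$, with origin $\hat 0$, and $\cP$ is the Poincar\'e bundle on $A\times\hat A$. Given $b:Y\to A$, we put $\cP_b=(b\times\mathrm{id})^*\cP$ and abbreviate $b^*\alpha$ to $\alpha$ for $\alpha\in\hat A$.

\section{Definitions and technical tools}\label{tools}

\subsection{Generic vanishing and M-regular sheaves}

\begin{Theorem}[\cite{GL1}, \cite{GL2}; see \cite{EL} Rem. 1.6]\label{gv}
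Let $b:Y\to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. For $i>0$, the set $\{\alpha\in\hat A\mid H^i(Y,\omega_Y\otimes\alpha)\neq0\}$ is a finite union of translates of proper abelian subvarieties. In particular it is finite if $A$ is simple.
\end{Theorem}

Thus $h^0(\omega_Y\otimes\alpha)=\chi(\omega_Y)$ for general $\alpha$.

A coherent sheaf $\cF$ on $A$ is \emph{M-regular} if, for each $i>0$, the set $V^i(\cF)=\{\alpha\in\hat A\mid H^i(\cF\otimes\alpha)\neq0\}$ is empty or has codimension greater than $i$.

\begin{Theorem}[\cite{PP} Prop. 2.13]\label{cgg}
If $\cF$ is M-regular, then for every dense open set $U\subset\hat A$ the evaluation map
$$\bigoplus_{\alpha\in U}H^0(\cF\otimes\alpha)\otimes\alpha^{-1}\longrightarrow\cF$$
is surjective.
\end{Theorem}

\subsection{Extension of sections}

Let $X$ be a projective variety and $\cL$ a line bundle on $X\times\hat A$. We say that a section of $\cL_{\hat0}$ \emph{extends} if it is the restriction of a section of $\cL$ over $X\times U$, for some open neighborhood $U$ of $\hat0$.

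\begin{Lemma}\label{extend}
Let $d=\dim A\geq2$, and assume that
\begin{itemize}
\item[(i)] $p_{2*}\cL$ is locally free;
\item[(ii)] $\cL_\alpha$ has higher cohomology for only finitely many $\alpha$;
\item[(iii)] $H^i(X,\cL_{\hat0})=0$ for $i\geq d-1$.
\end{itemize}
Then every section of $\cL_{\hat0}$ extends.
\end{Lemma}

\begin{proof}
Over the local ring $\cO_{\hat A,\hat0}$ there is a bounded complex $C^0\to C^1\to\cdots$ of finite free modules which computes the cohomology of $\cL$, compatibly with base change (\cite{Mum} \S5). After removing split summands, its differentials vanish at $\hat0$. Then $C^i$ has rank $h^i(\cL_{\hat0})$, so by (i) and (iii) we obtain a complex of free modules
\begin{equation}\label{complex}
0\to H^0(C^\bullet)\to C^0\to\cdots\to C^{d-2}\to0.
\end{equation}
Suppose it is not exact, and let $j>0$ be minimal with $H^j(C^\bullet)\neq0$. The module $Q=\mathrm{coker}(C^{j-1}\to C^j)$ has a free resolution of length $j+1\leq d-1$, so it has positive depth by the Auslander-Buchsbaum formula. But $Q$ contains $H^j(C^\bullet)$, which has finite length by (ii). This is a contradiction.

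Hence (\ref{complex}) is exact, and therefore split exact. Tensoring it with the residue field shows that $H^0(C^\bullet)\to H^0(X,\cL_{\hat0})$ is onto.
\end{proof}

\section{The maps onto a simple abelian variety}\label{maps}

Let $b:Y\to A$ be a generically finite morphism from a smooth projective variety onto a simple abelian variety of dimension $d$. Trivialize $\omega_A$ by a holomorphic volume form, and let $\rho\in H^0(\omega_Y)$ be its pull-back. Let $A_0\subset A$ be a dense open set over which $b$ is finite and \'etale. For $p\in A_0$ and $s\in H^0(\omega_Y\otimes\alpha)$, the values $(s/\rho)(z)$ at the points $z\in b^{-1}(p)$ all lie in the line $\alpha|_p$. The trace map $\mathrm{tr}:b_*\omega_Y\to\omega_A=\cO_A$, twisted by $\alpha$, is given there by
\begin{equation}\label{trace}
\mathrm{tr}(s)(p)=\sum_{z\in b^{-1}(p)}(s/\rho)(z).
\end{equation}

\begin{Lemma}\label{cover}
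Assume that $\deg b\geq2$ and that $b^*:\hat A\to\Pic^0(Y)$ is injective.
\begin{itemize}
\item[(i)] $H^0(\omega_Y\otimes\alpha)\neq0$ for all $\alpha\in\hat A$. In particular $\chi(\omega_Y)\geq1$.
\item[(ii)] The bicanonical map of $Y$ is not constant on a general fiber of $b$.
\item[(iii)] Let $x\neq y$ lie over $p\in A_0$, and let $\lambda\in\mathbb{C}$. If $(s/\rho)(y)=\lambda\,(s/\rho)(x)$ for general $\alpha$ and all $s\in H^0(\omega_Y\otimes\alpha)$, then $\deg b=2$.
\item[(iv)] For the bundle $p_1^*\omega_Y\otimes\cP_b$ on $Y\times\hat A$, the section $\rho$ does not extend.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\mathrm{tr}(\rho)=\deg b$, we have $b_*\omega_Y=\cO_A\rho\oplus\cF$, where $\cF=\ker(\mathrm{tr})$ has rank $\deg b-1>0$. By Grauert-Riemenschneider vanishing,
$$H^i(Y,\omega_Y\otimes\alpha)=H^i(A,\alpha)\oplus H^i(A,\cF\otimes\alpha).$$
So $V^i(\cF)$ is finite for $i>0$ by Theorem \ref{gv}. Moreover $V^d(\cF)$ is empty, because $h^d(Y,\omega_Y\otimes\alpha)=h^d(A,\alpha)$ by Serre duality and the injectivity of $b^*$. Thus $\cF$ is M-regular.

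(i) By Theorem \ref{cgg}, $H^0(\cF\otimes\alpha)\neq0$ for a dense set of $\alpha$, and hence for all $\alpha$ by semicontinuity.

(ii) In particular there is a non-zero $s\in H^0(\cF)$. On a general fiber the values of $s/\rho$ are non-zero and add up to zero, so they are not all equal. This proves (ii), as $s/\rho=s\rho/\rho^2$ is a ratio of bicanonical sections.

(iii) The fiber of $\cF$ at $p$ is the space of vectors $(c_z)_{z\in b^{-1}(p)}$ with $\sum c_z=0$. By Theorem \ref{cgg} and the hypothesis, all these vectors satisfy $c_y=\lambda c_x$. If there were a third point over $p$, one of them would have $c_x=0$ and $c_y=1$.

(iv) Let $s$ be an extension of $\rho$ and fix $p\in A_0$. By (\ref{trace}), $\alpha\mapsto\mathrm{tr}(s_\alpha)(p)$ is a regular section of $\cP_p$ near $\hat0$. It vanishes at each $\alpha\neq\hat0$, because $H^0(A,\alpha)=0$. Its value at $\hat0$ is $\deg b$, which is absurd.
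\end{proof}

\section{The bicanonical map}\label{bican}

\begin{Assumption-Notation}\label{setup}
From now on $X$ satisfies the hypotheses of Theorem \ref{main}, and its bicanonical map $\phi$ is not birational. We write $a:X\to A$ for the Albanese map and identify $\hat A$ with $\Pic^0(X)$. As $X$ is of general type, $d=\dim X\geq2$ and $\deg a\geq2$. So Section \ref{maps} applies to $a$, and we keep the notation $\rho$ and $A_0$. The hypotheses and conclusions of Theorem \ref{main} are unaffected by blowing up $X$.
\end{Assumption-Notation}

\subsection{The base divisor}

The next proposition says that the movable part of $|\omega_X(M)\otimes\alpha|$ does not depend on the general point $\alpha$. We will use it for $M=0$ and for a fiber $M$ of a pencil.

\begin{Proposition}\label{base}
Let $M$ be a divisor on $X$ such that $|M|$ is base point free and $H^0(\omega_X(-M)\otimes\alpha)\neq0$ for general $\alpha$. Put $L=\omega_X(M)$ and $\cL=p_1^*L\otimes\cP_a$. Then there are an effective divisor $\cV$ on $X\times\hat A$ and line bundles $H$ on $X$ and $N$ on $\hat A$ such that
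$$\cL(-\cV)\cong H\boxtimes N\quad\text{and}\quad p_{2*}\cL=p_{2*}(\cL(-\cV))\cong H^0(H)\otimes N.$$
\end{Proposition}

\begin{proof}
The torsion free sheaf $\cG=p_{2*}\cL$ is non-zero by Lemma \ref{cover} (i). Write the image of $p_2^*\cG\to\cL$ as $\mathcal{I}_W\otimes\cL(-\cV)$, where $\cV$ is an effective divisor and $W$ has codimension at least $2$. Then $\cG=p_{2*}(\cL(-\cV))$. No component of $\cV$ has the form $X\times D$, since $\cG=\cG(-D)$ would contradict Nakayama's lemma.

The bundle $\cL(-\cV)$ defines a morphism $\hat A\to\Pic(X)$. It has the form $\alpha\mapsto H\otimes u(\alpha)$, with $u$ an endomorphism of $\hat A$. By the see-saw principle it is enough to prove that $u$ is constant.

Choose a dense open set $U\subset\hat A$ on which $h^0(L\otimes\alpha)$ is constant, so that $\cG$ commutes with base change, and on which $\cV_\alpha$ is a divisor and $\mathrm{codim}_XW_\alpha\geq2$. For $\alpha\in U$, the decomposition into movable and fixed parts is
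\begin{equation}\label{decomp}
|L\otimes\alpha|=|H\otimes u(\alpha)|+\cV_\alpha.
\end{equation}

\underline{Step 1}: $u\neq\mathrm{id}$.

Suppose that $u=\mathrm{id}$. The divisors $\cV_\alpha$, $\alpha\in U$, are then linearly equivalent. Being fixed parts, they are all equal. As $\cV$ has no component $X\times D$, it does not dominate $X$.

Fix a non-zero $m\in H^0(\cO_X(M))$. After shrinking $U$, the hypothesis on $M$ provides a non-zero section $t$ of $p_1^*\omega_X(-M)\otimes\cP_a^{-1}$ over $X\times U$. Every point $x$ of a suitable dense open set $X_0\subset X$ has the following properties:
\begin{itemize}
\item[(a)] $a(x)\in A_0$, and $\phi$ is not constant on $a^{-1}(a(x))$ (Lemma \ref{cover} (ii));
\item[(b)] $m(x)\neq0$, and $t$ is not identically zero on $\{x\}\times U$;
\item[(c)] $\{x\}\times\hat A$ does not meet $\cV$, and $\mathrm{codim}_{\hat A}W_x\geq2$.
\end{itemize}
For $x\in X_0$, the evaluation map
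$$e_x:\cG\to\cP_{a(x)},\qquad s\mapsto\frac{s}{\rho m}\Big|_{\{x\}\times\hat A},$$
is surjective outside $W_x$.

Since $\phi$ is not birational, there are points $x\neq y$ in $X_0$ with $\phi(x)=\phi(y)$. Let $s$ be a local section of $\cG$. The product $s_\alpha t_\alpha$ is a bicanonical section, so it vanishes at $x$ if and only if it vanishes at $y$. For general $\alpha$, the factor $t_\alpha$ vanishes at neither point. Hence $\ker e_x=\ker e_y$.

Outside $W_x\cup W_y$ there is therefore an isomorphism $\lambda:\cP_{a(x)}\to\cP_{a(y)}$ with $e_y=\lambda e_x$. By (c) it extends to an isomorphism on $\hat A$. Thus $a(x)=a(y)$, and $\lambda$ is a constant. Applying $e_y=\lambda e_x$ to $sm$, where $s\in H^0(\omega_X\otimes\alpha)$ and $\alpha\in U$, gives $(s/\rho)(y)=\lambda\,(s/\rho)(x)$. By Lemma \ref{cover} (iii), $\{x,y\}$ is a whole fiber of $a$. This contradicts (a).

\underline{Step 2}: $u$ is constant.

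The endomorphism $\beta\mapsto\beta\otimes u(\beta)^{-1}$ is non-zero by Step 1, so it is surjective because $\hat A$ is simple. Fix $\alpha\in U$. A general $\gamma\in U$ can then be written as $u(\alpha)\otimes\beta\otimes u(\beta)^{-1}$ with $\beta\in U$, and we have
$$|H\otimes u(\alpha)|+\cV_\beta\subset|L\otimes\gamma|.$$
By (\ref{decomp}) the two sides have the same dimension, so they are equal. Comparing movable parts gives $u(\gamma)=u(\alpha)$.
\end{proof}

\subsection{The Euler number}

\begin{Theorem}\label{euler}
Under Assumption \ref{setup}, $\chi(\omega_X)=1$.
\end{Theorem}

\begin{proof}
By Lemma \ref{cover} (i), $\chi(\omega_X)\geq1$. Suppose that $\chi(\omega_X)\geq2$.

\underline{Step 1}: Choice of $M$.

By Lemma \ref{cover} (i), Proposition \ref{base} applies to the zero divisor. It yields a line bundle $H_0$ with $h^0(H_0)=\chi(\omega_X)\geq2$, such that $\omega_X\otimes H_0^{-1}\otimes\alpha$ is effective for general $\alpha$. Choose a pencil in $|H_0|$ and blow up $X$ to resolve it; both properties remain true for the pull-back of $H_0$. Stein factorization gives a fibration $X\to B$ onto a smooth curve. This curve is rational. Otherwise the induced map from $A=a(X)$ to the Jacobian of $B$ would have one-dimensional image, although $A$ is simple of dimension $d\geq2$.

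Let $M$ be a general fiber. It is smooth and connected, $|M|$ is base point free, and $a|_M$ is generically finite onto its image. Since $H_0(-M)$ is effective, Proposition \ref{base} applies to $M$. Let $L,\cL,\cV,H,N$ be as there.

\underline{Step 2}: Every section of $L=\omega_X(M)$ extends.

We check the hypotheses of Lemma \ref{extend}. Proposition \ref{base} gives (i). Theorem \ref{gv} for $X$ and for $M$ gives (ii), through the exact sequence
$$0\to\omega_X\to L\to\omega_M\to0.$$
By Serre duality, (iii) says that $H^0(\cO_X(-M))=H^1(\cO_X(-M))=0$. As $M$ is non-empty and connected, this amounts to the injectivity of
$$H^1(\cO_A)=H^1(\cO_X)\to H^1(\cO_M).$$
The map $\Alb(M)\to A$ is not constant, so it is surjective because $A$ is simple. The injectivity follows.

\underline{Step 3}: The form $\rho$ extends.

Trivialize $N$ on a neighborhood $U$ of $\hat0$. Over $X\times U$, the divisor $\cV$ is defined by a section $v$ of $p_1^*(L\otimes H^{-1})\otimes\cP_a$. All local sections of $p_{2*}\cL$ are divisible by $v$. By Step 2, all sections of $L$ are therefore divisible by $v_{\hat0}$. This holds in particular for $\rho m$, for every $m\in H^0(\cO_X(M))$. So $v_{\hat0}\neq0$, and since $|M|$ is base point free, $v_{\hat0}$ divides $\rho$. Then
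$$p_1^*(\rho/v_{\hat0})\cdot v$$
is a section of $p_1^*\omega_X\otimes\cP_a$ over $X\times U$ which extends $\rho$. This contradicts Lemma \ref{cover} (iv).
\end{proof}

\subsection{The fibers of the Albanese map}

\begin{Theorem}\label{separate}
Under Assumption \ref{setup}, $\phi$ is injective on a general fiber of $a$.
\end{Theorem}

\begin{proof}
Let $Z$ be a resolution of the closure of the image of $(a,\phi)$. After blowing up $X$, we have morphisms $\pi:X\to Z$ and $b:Z\to A$ with $a=b\circ\pi$. A general fiber of $a$ avoids any given proper closed subset of $X$, so it suffices to show that $\deg\pi=1$.

By Lemma \ref{cover} (ii), $\deg b\geq2$. Also $b^*$ is injective on $\hat A$, because $a^*$ is. So $H^0(\omega_Z\otimes\alpha)\neq0$ by Lemma \ref{cover} (i). For general $\alpha$ we have $h^0(\omega_X\otimes\alpha)=1$ by Theorem \ref{euler}, and thus every $s\in H^0(\omega_X\otimes\alpha)$ is pulled back from $Z$. The same is true of $\rho$. Hence $s/\rho$ is constant on the fibers of $\pi$ over $A_0$. If $\deg\pi\geq2$, then Lemma \ref{cover} (iii) with $\lambda=1$ gives $\deg a=2$, whereas $\deg a=\deg\pi\cdot\deg b\geq4$.
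\end{proof}

\subsection{Remarks}\label{remarks}

(1) The conclusion of Proposition \ref{base} is not new in the two cases where we use it. For $M=0$ it comes from \cite{BLNP} Thm. 4.13 and Lemmas 5.1, 5.2, and for a fiber $M$ it is essentially obtained in \cite{Zh} Sec. 4.3. The multiplication of sections twisted by $\alpha$ and $\alpha^{-1}$, and the endomorphism argument of Step 2, follow \cite{BLNP}. Comparing the kernels of $e_x$ and $e_y$ lets us treat both cases at once.

(2) The main new part is Steps 2 and 3 in the proof of Theorem \ref{euler}. Lemma \ref{extend} is an instance of the acyclicity lemma of Peskine and Szpiro \cite{PS}. A related computation with $\mathcal{E}xt$ sheaves occurs in \cite{BLNP} Prop. 3.1. For the general question of which canonical divisors deform along $\Pic^0(X)$, see \cite{MPP} and the work of Beauville and of Lazarsfeld-Popa discussed there.

(3) The M-regularity of the kernel of the trace is also used in \cite{Zh}, which contains versions of Lemma \ref{cover} (i), (ii). The proof of Theorem \ref{separate} follows the outline of \cite{Zh} Sec. 4.4. Arguments close to that proof and to Lemma \ref{cover} (iii) appear in the study of the eventual paracanonical map (\cite{BPS} Thm. 3.1, \cite{Ji} Sec. 2).

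\end{document}
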